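\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Only lens spaces admit $\Omega(f)$ to be\\ a union of DE attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed connected manifold carries a diffeomorphism whose non-wandering set is a finite union of $(\pm)$ attractors derived from expanding maps if and only if it is a $3$-dimensional lens space. Neither the manifold nor the attractors are assumed orientable. This answers a question of Ding, Pan, Wang and Yao and proves a conjecture of Ding, Wang and Yao.

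The conclusion persists for homeomorphisms whose attractors are merely conjugate to solenoids, if one of them has a defining disk bundle, or if every base is flat or has solvable fundamental group.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results, earlier work and plan of the proof}

Among the basic sets described by Smale \cite{Sm} are the attractors derived from expanding maps, or DE attractors. Such an attractor is a solenoid, obtained by embedding a disk bundle into itself over an expanding map of the base. It has type $(p,q)$ if the base has dimension $p$ and the fiber has dimension $q$. We use the same name for the corresponding repellers.

Which closed manifolds $M$ carry a diffeomorphism $f$ whose non-wandering set $\Omega(f)$ is made of DE attractors alone? The model for this problem is Reeb's recognition of the sphere from one sink and one source. It is also tied to Smale's conjecture that $\Omega(f)=M$ for Anosov diffeomorphisms. As explained in \cite{DPWY}, an attractor and a repeller of type $(k,k)$ in suitable position would give a counterexample, similar to the flows of Franks and Williams \cite{FW}.

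Jiang, Ni and Wang \cite{JNW} solved the problem for orientable $3$-manifolds: the answer is the lens spaces. Here and below, $S^3$ counts as a lens space and $S^2\times S^1$ does not. In the oriented category, Ding, Wang and Yao \cite[\S4]{DWY} excluded dimension $4$, excluded toric bases in higher dimensions, and conjectured that there is no example of dimension $n>4$. Ding, Pan, Wang and Yao \cite[Theorem 1.1]{DPWY} proved that if $M$ and the attractors are oriented, then $M$ is a rational homology sphere and the attractors have type $(n-2,2)$. They asked which dimensions $n$ occur \cite[Question 1.3]{DPWY}. We give the complete answer, with no orientability hypothesis.

\begin{theorem}\label{main}
Let $M$ be a closed connected $n$-manifold. There is a diffeomorphism $f:M\to M$ such that $\Omega(f)$ is a union of finitely many DE attractors if and only if $n=3$ and $M$ is a lens space.
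\end{theorem}

The ``if'' part is \cite[Theorem 2]{JNW}. The new part is the converse.

\begin{cor}\label{cor}
Let $f$ be a diffeomorphism of a closed connected manifold $M$, with $\Omega(f)$ a union of finitely many DE attractors. Then

(a) $M$ and the bases of the attractors are orientable;

(b) all the attractors have type $(1,2)$, so none has type $(k,k)$;

(c) $f$ is not Anosov.
\end{cor}

Theorem \ref{main} does not extend to all expanding attractors in the sense of Williams. For instance, $T^n\#T^n$ carries a diffeomorphism whose non-wandering set is an expanding attractor together with a contracting repeller \cite{MZ}. It does extend in another direction. Call an attractor \emph{solenoidal} if the dynamics on it is conjugate to the inverse limit of an expanding map. This says nothing about how the attractor is embedded.

\begin{theorem}\label{top}
Let $f$ be a homeomorphism of a closed connected topological $n$-manifold $M$, with $\Omega(f)$ a union of finitely many solenoidal $(\pm)$ attractors. Suppose that

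(a) at least one of them is a DE attractor, or

(b) each base is flat or has solvable fundamental group.

\noindent Then $n=3$ and $M$ is homeomorphic to a lens space.
\end{theorem}

We have not been able to drop both (a) and (b). By Proposition \ref{exception}, any further example would give a positive answer to the following question.

\begin{question}
Is there a rational homology sphere that admits an expanding map and whose holonomy group, as an infra-nilmanifold, is non-trivial and perfect?
\end{question}

The proof of Theorem \ref{top} uses an obstruction to codimension two that is of interest in itself.

\begin{theorem}\label{solv}
The base of a DE attractor of type $(p,2)$ has solvable fundamental group.
\end{theorem}

Every expanding map of a torus gives an attractor of type $(p,2)$ \cite{DLWY}. On the other hand, every finite group is the holonomy group of a flat manifold \cite{AK}, and every flat manifold has expanding maps \cite{ES}. So Theorem \ref{solv} shows that many expanding maps give no such attractor.

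\bigskip
The method of \cite{DPWY} is homological, while our proof of Theorem \ref{main} uses finite quotients of fundamental groups. In \S2 we study the direct limit $\Lambda$ of $\pi_1(X)$ under an expanding map of $X$. Its finitely generated quotients are finite, and its finite quotients detect whether $X$ is a circle (Lemma \ref{group}).

Theorem \ref{main} is proved in \S3. The set $\Omega(f)$ consists of an attractor $S_1$ and a repeller $S_2$, and $\pi_1(M\setminus S_1)$ is the limit group $\Lambda_2$ of $S_2$. It follows that $\pi_1(M)$ is finite. Hence the meridians of $S_1$ normally generate a subgroup $F$ of finite index in $\Lambda_2$, and $S_1$ has codimension two.

Now fix a finite quotient $Q$ of $\Lambda_2$ and a thin defining disk bundle $N$ of $S_1$. The main observation is that $\partial N$ stays connected in the corresponding cover of $M\setminus S_1$, because this cover has no homology in degree $n-1$ (Lemma \ref{boundary}). Thus $\pi_1(\partial N)$ maps onto $Q$. The meridian generates a \emph{normal} cyclic subgroup of $\pi_1(\partial N)$, so the image of $F$ in $Q$ is cyclic. This can hold for all $Q$ only if the base of $S_2$ is a circle (Proposition \ref{key}). By symmetry, $n=3$.

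In \S4 we prove Theorem \ref{solv}, using the left-orderability of braid groups, and then Theorem \ref{top}, using Alexander duality.

\subsection{Attractors, solenoids and disk bundles}

A smooth self-map $\varphi$ of a closed connected Riemannian manifold $X$ of dimension $p\ge1$ is \emph{expanding} if there are $C>0$ and $\lambda>1$ with $\|D\varphi^k(v)\|\ge C\lambda^k\|v\|$ for all $v\in TX$ and $k>0$. It is then a covering with $d\ge2$ sheets, it has a fixed point, and it is topologically mixing \cite{Sh}. Its \emph{solenoid} is
$$\Sigma(\varphi)=\{(x_0,x_1,\dots):\ \varphi(x_{j+1})=x_j\},$$
with the shift $\sigma(x_0,x_1,\dots)=(\varphi(x_0),x_0,x_1,\dots)$. This is a compact connected space of dimension $p$, and $\sigma$ is a mixing homeomorphism. For $m\ge1$ we identify $\sigma^m$ with the shift of $\Sigma(\varphi^m)$.

\begin{definition}
Let $f$ be a homeomorphism of a manifold without boundary. A non-empty compact set $S$ is a \emph{$(+)$ attractor} if $S=\bigcap_{k\ge0}f^k(U)$ for some open set $U$ with compact closure and $f(\overline U)\subset U$. We call $U$ a \emph{trapping neighborhood} and $B=\bigcup_{k\ge0}f^{-k}(U)$ the \emph{basin}. The attractor is \emph{solenoidal}, with \emph{base} $X$, if $f|S$ is conjugate to the shift of $\Sigma(\varphi)$ for an expanding map $\varphi$ of $X$. A \emph{$(-)$ attractor} of $f$ is a $(+)$ attractor of $f^{-1}$.
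\end{definition}

The sets $f^k(U)$ are again trapping neighborhoods, and they form a neighborhood basis of $S$. The next definition is that of \cite{DPWY}, with no orientations.

\begin{definition}
Let $N\to X$ be a Euclidean $D^q$-bundle. Let $e:N\to\Int N$ be an embedding that covers an expanding map of $X$ and is, on each fiber, a similarity of a fixed ratio less than $1$. If $N$ is embedded in a $(p+q)$-manifold $M$ and $f|N=e$, then $S=\bigcap_{k\ge0}f^k(N)$ is a \emph{DE attractor of type $(p,q)$} with \emph{defining disk bundle} $N$. The DE attractors of $f^{-1}$ are also counted as DE attractors of $f$.
\end{definition}

A DE attractor is solenoidal: the conjugacy sends $x$ to the sequence of projections to $X$ of $x,f^{-1}(x),f^{-2}(x),\dots$.

Finally, $\Omega(f)$ is the set of points each of whose neighborhoods $V$ meets $f^k(V)$ for some $k>0$. It contains the $\omega$-limit set of every point, for both $f$ and $f^{-1}$.

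\section{Expanding maps}

In this section $\varphi:X\to X$ is an expanding map with $d$ sheets, and $\dim X=p$.

\subsection{Infra-nilmanifolds and eigenvalues}

We use Gromov's classification \cite{Gr} in the form made precise by Dekimpe \cite{Dek}.

\begin{theorem}\label{gromov}
Up to topological conjugacy, $X=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group, $\Phi$ is a finite group of automorphisms of $G$, and $\Gamma$ is a torsion-free cocompact discrete subgroup of $G\rtimes\Phi$ projecting onto $\Phi$. The map $\varphi$ is induced by an affine map $\alpha$ of $G$ with $\alpha\Gamma\alpha^{-1}\subset\Gamma$. The linear part $a$ of $\alpha$, acting on the Lie algebra $\g$, has only eigenvalues of modulus greater than $1$.
\end{theorem}

The group $\Phi$ is the \emph{holonomy group}. The map $\alpha$ has a fixed point, so after conjugating by a translation we may assume that $\alpha$ is an automorphism of $G$. Then $\varphi_*$ acts on $\pi_1(X)=\Gamma$ as conjugation by $\alpha$. Moreover $\alpha$ normalizes $\Phi$, it maps the lattice $L=\Gamma\cap G$ into itself, and $d=|\det a|$.

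Nomizu's theorem \cite{No} identifies $H^*(L\backslash G;\RR)$ with the Lie algebra cohomology $H^*(\g)$. Taking invariants of the deck group gives
\begin{equation}\label{nomizu}
H^*(X;\RR)\cong H^*(\g)^\Phi,\qquad\text{with $\varphi^*$ corresponding to $a^*$.}
\end{equation}
The lower bound in the next lemma, and its proof, are those of \cite[Theorem 1.4]{DPWY}.

\begin{lemma}\label{eigen}
Let $l\ge1$, and let $\lambda$ be an eigenvalue of $\varphi^*$ on $H^l(X;\QQ)$, or equivalently of $\varphi_*$ on $H_l(X;\QQ)$. Then $1<|\lambda|\le d$, and $|\lambda|=d$ only if $l=p$. Furthermore $\lambda$ is not an algebraic unit.
\end{lemma}

\begin{proof}
By (\ref{nomizu}), $\lambda$ is an eigenvalue of $a^*$ on $\wedge^l\g^*$. So it is a product of $l$ of the $p$ eigenvalues of $a$. Each of these has modulus greater than $1$, and the product of all of them has modulus $d$. This gives the inequalities. The Galois conjugates of $\lambda$ are eigenvalues of $\varphi^*$ too, so the norm of $\lambda$ has modulus greater than $1$.
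\end{proof}

\subsection{The limit group}

The \emph{limit group} of $\varphi$ is
$$\Lambda=\varinjlim(\Gamma,\varphi_*)=\bigcup_{k\ge0}\alpha^{-k}\Gamma\alpha^k .$$
It is infinite, and $\varphi_*$ extends to an automorphism of it. The nilpotent normal subgroup $L_\infty=\Lambda\cap G=\bigcup_k\alpha^{-k}(L)$ has quotient $\Phi$. Since $\varphi$ is a covering, the orientation character $w:\Gamma\to\{\pm1\}$ satisfies $w\varphi_*=w$. Hence $w$ extends to $\Lambda$. In particular, $X$ is orientable if $\Lambda$ is perfect.

\begin{lemma}\label{group}
(a) Every finitely generated quotient of $\Lambda$ is finite.

(b) If $p\ge2$ and $F$ has finite index in $\Lambda$, then $\Lambda$ has a finite quotient in which the image of $F$ is not cyclic.
\end{lemma}

\begin{proof}
Write $G/[G,G]=\RR^b$. By Mal'cev's theory \cite[Chapter II]{Ra}, the image of $L$ is a lattice $\ZZ^b$, and it is the torsion-free abelianization of $L$. The map $\alpha$ acts on it by an integer matrix $A$ whose eigenvalues have modulus greater than $1$. The image of $L_\infty$ in $\RR^b$ is $Z=\bigcup_kA^{-k}\ZZ^b$.

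(a) A homomorphism $L_\infty\to\ZZ$ factors through $Z$, so it comes from a linear form $h$ on $\RR^b$. For $v\in\ZZ^b$ the integers $h(A^{-k}v)$ tend to $0$. Thus for large $k$ the form $hA^{-k}$ vanishes on a basis, and $h=0$.

In a finitely generated quotient of $\Lambda$, the image of $L_\infty$ has finite index. It is therefore a finitely generated nilpotent group that does not map onto $\ZZ$, and such a group is finite.

(b) A nilpotent Lie algebra with one-dimensional abelianization is one-dimensional, so $b\ge2$. Choose a prime $\ell>[\Lambda:F]$ that does not divide $\det A$. Since $\ZZ^b\subset Z\subset\ZZ[1/\det A]^b$, reduction modulo $\ell$ gives an epimorphism $L_\infty\to(\ZZ/\ell)^b$. The image of $F\cap L_\infty$ has index less than $\ell$, so it is all of $(\ZZ/\ell)^b$. The kernel of the epimorphism contains a normal subgroup $K$ of finite index in $\Lambda$. The image of $F$ in $\Lambda/K$ has a subgroup mapping onto $(\ZZ/\ell)^b$, so it is not cyclic.
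\end{proof}

\section{Proof of the main theorem}

\subsection{The basin of a solenoidal attractor}

Let $S=\Sigma(\varphi)$ be a solenoidal $(+)$ attractor of a homeomorphism $f$ of an $n$-manifold, and let $B$ be its basin. We keep the notation of \S2. Let $\pi:S\to X$ be the projection to $x_0$, and take a fixed point of $f|S$ as base point.

For DE attractors the first lemma is immediate. In general it is a standard argument of shape theory; see \cite{RS,BS} for related comparisons between attractors and their basins.

\begin{lemma}\label{basin}
There are isomorphisms
$$\pi_1(B)\cong\Lambda,\qquad H_l(B;R)\cong\varinjlim\,(H_l(X;R),\varphi_*)$$
for all $l$ and all coefficients $R$, and they carry $f_*$ to $\varphi_*$. In particular $B$ is connected, $H_l(B;R)=0$ for $l>p$, and $H_l(B;\QQ)\cong H_l(X;\QQ)$.
\end{lemma}

\begin{proof}
Let $U$ be a trapping neighborhood. The maps $f^k$ identify the inclusions $f^{-k}(U)\subset f^{-k-1}(U)$ with $f|U$. So the groups of $B$ are the direct limits of those of $U$ under $f_*$. For a DE attractor, use $N$ in place of $U$, and the proof is complete.

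In general we use two properties of pointed maps into a manifold $Y$, or into any ANR \cite[Chapter I, \S\S3--5]{MS}. All homotopies are pointed.

(i) A map $S\to Y$ extends to a neighborhood of $S$. Two maps on a neighborhood that are homotopic on $S$ are homotopic on a smaller neighborhood.

(ii) Every map $S\to Y$ is homotopic to $u\pi f^{-k}$ for some $k\ge0$ and some $u:X\to Y$. If $u\pi\simeq u'\pi$, then $u\varphi^m\simeq u'\varphi^m$ for large $m$.

By (i), after shrinking $U$ we can extend $\pi$ to $r:U\to X$ with $rf\simeq\varphi r$. By (ii) there are $k$ and $u:X\to U$ with $u\pi\simeq f^k|S$ as maps into $U$. By (i), $ur\simeq f^k$ on $f^m(U)$ for large $m$, and so $u\varphi^mr\simeq f^{k+m}$ on $U$. Also $ru\pi\simeq\varphi^k\pi$, so (ii) gives $ru\varphi^m\simeq\varphi^{k+m}$ for large $m$. With $v=u\varphi^m$ we therefore have
$$rf\simeq\varphi r,\qquad vr\simeq f^{k+m},\qquad rv\simeq\varphi^{k+m}.$$
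Hence $r_*$ induces isomorphisms of the direct limits. The rational statement follows from Lemma \ref{eigen}, since $\varphi_*$ is invertible over $\QQ$.
\end{proof}

\begin{lemma}\label{cover}
Let $B'\to B$ be the pointed cover given by a subgroup $\Delta$ of finite index in $\Lambda$, and let $S'$ be the preimage of $S$. There is $m\ge1$ with $\varphi_*^m(\Delta)=\Delta$. For any such $m$, the set $S'$ is a solenoidal attractor, with basin $B'$, of the pointed lift $f'$ of $f^m$. Its base is the cover $X'\to X$ given by $\Gamma\cap\Delta$, and its expanding map $\varphi'$ is the pointed lift of $\varphi^m$.
\end{lemma}

\begin{proof}
The group $\Lambda$ is an ascending union of copies of the finitely generated group $\Gamma$. So it has no more homomorphisms to a given finite group than $\Gamma$ has. Thus it has finitely many subgroups of each index, and $m$ exists. For large $k$ the subgroup $\varphi_*^{-km}(\Gamma)$ meets every coset of $\Delta$. Applying $\varphi_*^{km}$, we see that $\Gamma$ does too.

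The map $\pi_1(U)\to\Lambda$ is $r_*$ followed by the inclusion of $\Gamma$. Hence, over the component of $U$ containing $S$, the cover $B'$ is the pull-back of $X'$ by $r$. In particular $S'=S\times_XX'$.

Next, $\varphi_*^m$ induces an injection, hence a bijection, of the finite set $\Gamma/(\Gamma\cap\Delta)$. So $\varphi'$ maps each fiber of $X'\to X$ bijectively onto a fiber, and therefore $S\times_XX'=\Sigma(\varphi')$. On this connected space, $f'$ and the shift are lifts of $f^m$ that agree at the base point, so they coincide. Finally, the preimage of $U$ is a trapping neighborhood of $S'$.
\end{proof}

By continuity, $\check H^j(S;R)=\varinjlim(H^j(X;R),\varphi^*)$. Thus $\check H^j(S;\QQ)\cong H^j(X;\QQ)$, the group $\check H^j(S;\ZZ)$ vanishes for $j>p$, and
\begin{equation}\label{topclass}
\check H^p(S;\ZZ)\cong
\begin{cases}
\ZZ[1/d]&\text{if $X$ is orientable,}\\
\ZZ/2&\text{if $X$ is non-orientable and $d$ is odd,}\\
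0&\text{if $X$ is non-orientable and $d$ is even.}
\end{cases}
\end{equation}
If $Y\supset S$ is a connected oriented $n$-manifold on which $f$ acts, Alexander duality \cite[\S6.2]{Sp} gives
\begin{equation}\label{alex}
H_l(Y,Y\setminus S;R)\cong\check H^{n-l}(S;R),\qquad\text{with $f_*$ corresponding to $\pm(\varphi^*)^{-1}$.}
\end{equation}

For the topological counterpart of the next lemma, see \cite{JWZ}.

\begin{lemma}\label{codim}
We have $p\le n-2$. Consequently, if $O$ is a connected open set, then $O\setminus S$ is connected and dense in $O$, and $\pi_1(O\setminus S)\to\pi_1(O)$ is onto.
\end{lemma}

\begin{proof}
By Lemma \ref{cover} we may assume that $B$ and $X$ are orientable. Then $H_{n-p}(B,B\setminus S;\ZZ)\cong\ZZ[1/d]$. This group is not free, so $p<n$. Suppose $p=n-1$, and consider the exact sequence
$$H_1(B;\ZZ)\to\ZZ[1/d]\to H_0(B\setminus S;\ZZ).$$
The last group is free, so the second map is zero and the first is onto. By (\ref{alex}), $f_*$ then has an eigenvalue of modulus $1/d$ on $H_1(B;\QQ)$. This contradicts Lemmas \ref{basin} and \ref{eigen}.

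A closed set of dimension at most $n-2$ is nowhere dense in a connected $n$-manifold and does not disconnect it \cite[Chapter IV]{HW}. Apply this to $O$ and to its universal cover.
\end{proof}

\subsection{Attractor--repeller pairs}

From now on $f$ is a homeomorphism of a closed connected $n$-manifold $M$. A \emph{solenoidal pair} consists of a solenoidal $(+)$ attractor $S_1$ with basin $B_1=M\setminus S_2$ and a solenoidal $(-)$ attractor $S_2$ with basin $B_2=M\setminus S_1$. We write $X_i$, $\varphi_i$, $p_i$, $d_i$, $\Lambda_i$ for the data of $S_i$. Replacing $f$ by $f^{-1}$ exchanges the indices.

The following lemma adapts \cite[Lemma 1]{JNW}.

\begin{lemma}\label{pair}
If $\Omega(f)$ is a union of finitely many solenoidal $(\pm)$ attractors, then there are exactly two of them, and they form a solenoidal pair.
\end{lemma}

\begin{proof}
In each of these sets, the points with dense forward and backward orbits are dense. So if one of them meets the basin of another, it is contained in the other. Hence any two of them are equal or disjoint.

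No set $S$ is both a $(+)$ and a $(-)$ attractor. Otherwise the backward orbit of a point near $S$ would stay in a trapping neighborhood for $f$, and the point would lie in $S$. Then $S$ would be open, contrary to Lemma \ref{codim}.

Let $T$ be the union of the $(-)$ attractors. If the forward orbit of $x$ accumulates on a $(-)$ attractor with trapping neighborhood $U$, then $x\in\bigcap_kf^{-k}(U)\subset T$. So each $x\notin T$ accumulates on a $(+)$ attractor and lies in its basin. Thus $M\setminus T$ is the disjoint union of the basins of the $(+)$ attractors. By Lemma \ref{codim} it is non-empty and connected, so there is exactly one $(+)$ attractor. The same argument applies to $f^{-1}$.
\end{proof}

\begin{lemma}\label{finite}
If $f$ has a solenoidal pair, then $\pi_1(M)$ is finite. If also $n=3$, then $M$ is a lens space.
\end{lemma}

\begin{proof}
By Lemmas \ref{basin} and \ref{codim}, the finitely generated group $\pi_1(M)$ is a quotient of $\Lambda_1$. It is finite by Lemma \ref{group}(a). If $n=3$, then $p_1=1$ and $\Lambda_1\cong\ZZ[1/d_1]$, so $\pi_1(M)$ is cyclic. A closed $3$-manifold with finite cyclic fundamental group is a lens space, by Perelman's theorem \cite{MT}.
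\end{proof}

For two DE attractors in dimension $3$, the argument of \cite[Lemma 2]{JNW} reaches this conclusion without Perelman's theorem.

\subsection{The boundary of a disk bundle in finite covers}

\begin{lemma}\label{boundary}
Let $O$ be an $n$-manifold without boundary with $H_{n-1}(O;\ZZ/2)=0$. Let $E\subset O$ be a compact connected $n$-submanifold with bicollared boundary. If $C=O\setminus\Int E$ has no compact component, then $\partial E$ is connected.
\end{lemma}

\begin{proof}
Take coefficients in $\ZZ/2$. By excision and duality,
$$H_n(O,E)\cong H_n(C,\partial C)\cong H^0_c(C)=0.$$
So $H_{n-1}(E)$ injects into $H_{n-1}(O)=0$. By duality $H^1(E,\partial E)=0$, and hence $H^0(E)\to H^0(\partial E)$ is onto.
\end{proof}

\begin{prop}\label{key}
Let $(S_1,S_2)$ be a solenoidal pair in which $S_1$ is a DE attractor of type $(p_1,q_1)$. Then $q_1=2$ and $p_2=1$.
\end{prop}

\begin{proof}
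By Lemma \ref{codim}, $q_1\ge2$. Let $N$ be a defining disk bundle of $S_1$. For $k\ge1$ put
$$N_k=f^k(N),\qquad E_k=M\setminus\Int N_k .$$
The common boundary $\partial N_k$ is an $S^{q_1-1}$-bundle over $X_1$. It is connected and bicollared, so $E_k$ is a compact connected submanifold. The interiors of the $E_k$ increase and exhaust $B_2$. Fix a base point in $E_1$, and join it to $\partial N_k$ by a path in $E_k$.

Let $F$ be the kernel of $\Lambda_2=\pi_1(B_2)\to\pi_1(M)$. By Lemma \ref{finite}, $F$ has finite index in the infinite group $\Lambda_2$.

The map $\pi_1(\partial N_k)\to\pi_1(N_k)$ is onto. Its kernel is cyclic, generated by an element $\mu_k$. This element is the circle fiber if $q_1=2$, and it is trivial if $q_1\ge3$. By van Kampen's theorem, the kernel of $\pi_1(E_k)\to\pi_1(M)$ is the normal closure of $\mu_k$. Every loop in $B_2$ lies in $E_k$ for large $k$. Therefore:
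\begin{equation}\label{closure}
\text{each element of $F$ lies in the normal closure of $\mu_k$ for all large $k$.}
\end{equation}
As $F$ is non-trivial, $q_1=2$.

Now let $\rho:\Lambda_2\to Q$ be an epimorphism onto a finite group, and let $B'\to B_2$ be the corresponding regular cover. Choose $k$ so large that $\pi_1(E_k)$ maps onto $Q$ and that $\rho(F)$ lies in the normal closure of $\rho(\mu_k)$. The second condition can be met by (\ref{closure}), because $\rho(F)$ is finite.

We check the hypotheses of Lemma \ref{boundary} for the preimage $E'\subset B'$ of $E_k$. It is compact, and it is connected by the choice of $k$. The set $B'\setminus\Int E'$ is a finite cover of $N_k\setminus S_1$, which is connected and non-compact by Lemma \ref{codim}. So it has no compact component. By Lemma \ref{cover}, $B'$ is the basin of a solenoidal attractor of dimension $p_2\le n-2$. So $H_{n-1}(B';\ZZ/2)=0$ by Lemma \ref{basin}.

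It follows that $\partial E'$ is connected. This means that $\pi_1(\partial N_k)$ maps onto $Q$. Since $\langle\mu_k\rangle$ is normal in $\pi_1(\partial N_k)$, the cyclic group $\langle\rho(\mu_k)\rangle$ is normal in $Q$. Hence it contains $\rho(F)$.

Thus $F$ has cyclic image in every finite quotient of $\Lambda_2$. By Lemma \ref{group}(b), $p_2=1$.
\end{proof}

\subsection{$\Omega(f)=$ DE attractors implies $M=$ lens space}

\noindent\textbf{Proof of Theorem \ref{main}.} Suppose that $\Omega(f)$ is a union of finitely many DE attractors. By Lemma \ref{pair} they form a solenoidal pair, of types $(p_1,q_1)$ and $(p_2,q_2)$. Proposition \ref{key} gives $q_1=2$ and $p_2=1$. Applied to $f^{-1}$, it gives $q_2=2$ and $p_1=1$. So $n=3$, and $M$ is a lens space by Lemma \ref{finite}. Conversely, every lens space carries such a diffeomorphism by \cite[Theorem 2]{JNW}. \hfill$\square$

\medskip
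\noindent\textbf{Proof of Corollary \ref{cor}.} We have just shown that $M$ is a lens space and that both types are $(1,2)$. This gives (a) and (b). If $f$ were Anosov, $S_1$ would contain the unstable manifolds of its points, and $S_2$ the stable manifolds of its points. The stable and unstable dimensions would both be at most $1$, whereas their sum is $3$. \hfill$\square$

\section{Attractors without defining disk bundles}

\subsection{Codimension two forces solvability}

We need two facts on orderable groups. The braid groups are left-orderable \cite{Deh}. Every non-trivial finitely generated amenable left-orderable group maps onto $\ZZ$ \cite{Mo}.

\medskip
\noindent\textbf{Proof of Theorem \ref{solv}.} Let $e:N\to N$ define the attractor. Let $P$ be a component of the orthonormal frame bundle of the disk bundle $N\to X$. Then $P$ is a circle bundle over $X$ or over a double cover of $X$. So $H=\pi_1(P)$ is virtually polycyclic of Hirsch length $p+1$, and its image $\Gamma_0$ in $\Gamma$ has index at most $2$.

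Fix $k\ge1$. The image of the zero section under $e^k$ meets the fiber over $x$ in $d^k$ points, indexed by $\varphi^{-k}(x)$. A frame at $x$ turns these points into an unordered configuration in the plane. This defines a homomorphism $\beta$ from $H$ to the braid group on $d^k$ strands. The permutation underlying $\beta(h)$ is the monodromy of the covering $\varphi^k$ along the image of $h$ in $\Gamma$.

Every subgroup of $\beta(H)$ is finitely generated, amenable and left-orderable. So every non-trivial subgroup maps onto $\ZZ$, with a kernel of smaller Hirsch length. After at most $p+1$ such steps we reach the trivial group. Hence $\beta(H)$ is solvable of derived length at most $p+1$. The $(p+1)$-st derived subgroup of $\Gamma_0$ therefore has trivial monodromy, and so it lies in $\varphi_*^k(\Gamma)$. This holds for every $k$.

It remains to see that $\bigcap_k\varphi_*^k(\Gamma)$ is trivial. Let $\gamma$ belong to it, and let $o\in G$ be the identity. The points $\varphi_*^{-k}(\gamma)\cdot o=\alpha^{-k}(\gamma\cdot o)$ lie in the discrete orbit $\Gamma\cdot o$ and converge to $o$. So $\gamma\cdot o=o$, and $\gamma=1$. Thus $\Gamma_0$ is solvable, and so is $\Gamma$. \hfill$\square$

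\subsection{Solenoidal pairs in simply connected manifolds}

In this subsection $(S_1,S_2)$ is a solenoidal pair and $M$ is simply connected, hence orientable. Each statement also holds with the indices exchanged. The first lemma combines Alexander duality with the idea, taken from \cite{DPWY}, that expanding classes must die in $M$.

\begin{lemma}\label{dual}
(a) The group $H_1(B_1;\ZZ)$ is a quotient of $\check H^{n-2}(S_2;\ZZ)$.

(b) For $0<l<n-1$ there is an isomorphism $H_l(X_1;\QQ)\cong H^{n-1-l}(X_2;\QQ)$ carrying $\varphi_{1*}$ to $\pm\varphi_2^*$.
\end{lemma}

\begin{proof}
Apply (\ref{alex}) to $f^{-1}$ and $S_2$. The sequence of the pair $(M,B_1)$ becomes
$$H_{l+1}(M)\to\check H^{n-1-l}(S_2)\to H_l(B_1)\to H_l(M),$$
and $f_*$ acts on the second term by $\pm\varphi_2^*$. Taking $l=1$ gives (a).

Now use rational coefficients. The eigenvalues of $f_*$ on $H_*(M)$ are algebraic units, because $f_*$ is an automorphism of the integral homology. For $0<l<n-1$, the eigenvalues on the two middle terms are not units, by Lemmas \ref{basin} and \ref{eigen}. So the outer maps vanish.
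\end{proof}

The next argument was suggested by the treatment of two non-orientable circle bundles in the work of Grove and Halperin on double mapping cylinders \cite{GH}.

\begin{lemma}\label{orient}
If $\Lambda_2$ is not perfect, then $p_1=n-2$ and $X_1$ is orientable.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}(a), $\check H^{n-2}(S_1;\ZZ)\ne0$, so $p_1=n-2$. Suppose that $X_1$ is non-orientable. Then $d=d_1$ is odd, by (\ref{topclass}).

Put $W=B_1\cap B_2$ and $\Pi=\pi_1(W)$. By Lemma \ref{codim}, $W$ is connected and the maps $\Pi\to\Lambda_i$ are onto. Let $F_i$ be their kernels. Since $M=B_1\cup B_2$ is simply connected, van Kampen's theorem gives $\Pi=F_1F_2$.

\medskip
\underline{Step 1}: a dihedral quotient of $\Pi$. Let $B'\to B_1$ be the double cover given by the orientation character of $X_1$, with deck transformation $\tau$. Lemma \ref{cover} applies with $m=1$. It gives a lift $f'$, which commutes with $\tau$, and an attractor $S'$ whose base $X'$ is the orientation cover of $X_1$. Put $W'=B'\setminus S'$. Then $\Pi'=\pi_1(W')$ has index $2$ in $\Pi$ and contains $F_1$. Consider the exact sequence
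$$H_2(B';\QQ)\to H_2(B',W';\QQ)\to H_1(W';\QQ)\to H_1(B';\QQ).$$
By (\ref{alex}) the second term is a line, on which $f'_*$ acts by a scalar $c=\pm1/d$. The involution $\tau$ acts on this line by $-1$, since it preserves the orientation of $B'$ and reverses that of $X'$. On the outer terms, all eigenvalues of $f'_*$ have modulus greater than $1$.

So the line embeds in $H_1(W';\QQ)$ as the generalized $c$-eigenspace of $f'_*$. Projection onto it along the other generalized eigenspaces gives a non-zero homomorphism
$$\theta:H_1(W';\ZZ)\to\QQ,\qquad\theta f'_*=c\,\theta,\qquad\theta\tau_*=-\theta .$$

The group generated by $f'$ acts freely and properly discontinuously on $W'$. The quotient is compact, because every orbit meets $\overline{U'}\setminus f'(U')$ for a trapping neighborhood $U'$. Thus $W'$ is a connected infinite cyclic cover of a closed manifold, and $H_1(W';\ZZ)$ is finitely generated over $\ZZ[(f'_*)^{\pm1}]$. The image of $\theta$ is therefore a finitely generated $\ZZ[1/d]$-submodule of $\QQ$. After rescaling, it equals $\ZZ[1/d]$.

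Regard $\theta$ as defined on $\Pi'$. As $d$ is odd, it reduces to an epimorphism $\bar\theta:\Pi'\to\ZZ/4$. For $g\in\Pi\setminus\Pi'$ and $x\in\Pi'$ we have $\theta(gxg^{-1})=-\theta(x)$. Taking $x=g^2$ gives $\theta(g^2)=0$. Hence $\Pi/\ker\bar\theta$ is the dihedral group of order $8$, and $\Pi'$ maps onto its rotation subgroup.

\medskip
\underline{Step 2}: the image $D$ of $F_2$ in this group. Since $F_1\subset\Pi'$ and $\Pi=F_1F_2$, the normal subgroup $D$ contains a reflection. So $D$ is a Klein four-group or the whole dihedral group. In both cases $D$ maps onto $(\ZZ/2)^2$.

The preimage $\Pi''$ of $D$ in $\Pi$ contains $F_2$ and has index at most $2$. Thus $\Pi''=\pi_1(W'')$, where $W''=B''\setminus S''$ for a connected cover $B''\to B_2$ of degree at most $2$, and $S''$ is the preimage of $S_2$. We obtain a homomorphism $H_1(W'';\ZZ)\to(\ZZ/2)^2$ that is already onto on the image of $F_2$.

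That image lies in the kernel of $H_1(W'';\ZZ)\to H_1(B'';\ZZ)$. The kernel is a quotient of $H_2(B'',W'';\ZZ)\cong\check H^{n-2}(S'';\ZZ)$. By Lemmas \ref{cover} and \ref{codim} and by (\ref{topclass}), all finite quotients of the last group are cyclic. This is a contradiction.
\end{proof}

\begin{prop}\label{exception}
If $n\ne3$, then for some $i$ the group $\Lambda_i$ is perfect and $X_i$ is a rational homology sphere. In particular the holonomy group of $X_i$ is non-trivial and perfect.
\end{prop}

\begin{proof}
By Lemma \ref{codim}, $n\ge4$. Suppose that neither limit group is perfect. By Lemma \ref{orient}, both bases are orientable of dimension $n-2\ge2$. Lemma \ref{dual}(b) with $l=n-2$ shows that $\varphi_2^*$ has an eigenvalue of modulus $d_1$ on $H^1(X_2;\QQ)$. So $d_1<d_2$ by Lemma \ref{eigen}. By symmetry $d_2<d_1$, which is absurd.

We may therefore assume that $\Lambda_2$ is perfect. Then $X_2$ is orientable and its holonomy group is perfect. This holonomy group is non-trivial, since otherwise $\Lambda_2$ would be nilpotent. It remains to show that $H^j(X_2;\QQ)=0$ for $0<j<p_2$.

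\medskip
\underline{Case 1}: $X_1$ is orientable. By Lemma \ref{dual}(b) with $l=p_1$, the map $\varphi_2^*$ has an eigenvalue of modulus $d_1$ in degree $n-1-p_1$. So $d_1\le d_2$, and by symmetry $d_1=d_2$. Lemma \ref{eigen} now forces $n-1-p_1=p_2$. For $0<j<p_2$ we get $H^j(X_2;\QQ)\cong H_{n-1-j}(X_1;\QQ)=0$, because $n-1-j>p_1$.

\medskip
\underline{Case 2}: $X_1$ is non-orientable. Then $\Lambda_1$ is not perfect, so $p_2=n-2$ by Lemma \ref{orient}. By Lemma \ref{dual}(b) with $l=1$, there is a non-zero class $\xi\in H^1(X_1;\RR)$ with $\varphi_1^*\xi=\pm d_2\xi$.

Let $\g$, $\Phi$ and $a$ be the data of $X_1$. By (\ref{nomizu}), $\xi$ is a $\Phi$-invariant linear form on $\g$. Its kernel $\h$ is an ideal invariant under $\Phi$ and $a$. Choose a $\Phi$-invariant $y\in\g$ with $\xi(y)=1$. The short exact sequence of complexes
$$0\to\wedge^{*-1}\h^*\xrightarrow{\ \xi\wedge\ }\wedge^*\g^*\to\wedge^*\h^*\to0$$
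gives exact sequences
$$H^k(\h)^\Phi\to H^k(\h)^\Phi\xrightarrow{\ \xi\wedge\ }H^{k+1}(X_1;\RR)\to H^{k+1}(\h)^\Phi .$$
Up to sign, the first map is induced by $\operatorname{ad}y$, so it is nilpotent.

Suppose that $H^k(\h)^\Phi\ne0$ for some $k\ge1$. Then the image of $\xi\wedge$ is a non-zero $a^*$-invariant subspace. Each eigenvalue on it is $\pm d_2$ times a product of $k$ eigenvalues of $a$, so it has modulus greater than $d_2$. But $k+1\le p_1\le n-2$, so Lemmas \ref{dual}(b) and \ref{eigen} bound this modulus by $d_2$.

Hence $H^k(\h)^\Phi=0$ for all $k\ge1$, and so $H^l(X_1;\RR)=0$ for all $l\ge2$. By Lemma \ref{dual}(b), $H^j(X_2;\QQ)=0$ for $0<j<n-2=p_2$.
\end{proof}

\subsection{Proof of the topological version}

For flat bases we use a theorem of Hiss and Szczepa\'nski \cite{HS}: the holonomy representation of a closed flat manifold of dimension at least $2$ is reducible.

\medskip
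\noindent\textbf{Proof of Theorem \ref{top}.} By Lemma \ref{pair} we have a solenoidal pair $(S_1,S_2)$. If (a) holds, we may assume that $S_1$ is a DE attractor. By Proposition \ref{key} it has type $(n-2,2)$, and $X_2$ is a circle. By Theorem \ref{solv}, $\pi_1(X_1)$ is solvable. So (a) implies (b), and we assume (b). By Lemma \ref{finite} it suffices to prove that $n=3$.

The universal cover $\widetilde M\to M$ is finite by Lemma \ref{finite}, and the preimages of $B_1$ and $B_2$ are connected by Lemma \ref{codim}. Lift $f$ to $\widetilde M$, and take a power that fixes a point above each of the two base points. By Lemma \ref{cover}, the preimages of $S_1$ and $S_2$ form a solenoidal pair for this power. Its bases are finite covers of $X_1$ and $X_2$, so they still satisfy (b). Thus we may assume that $M$ is simply connected.

Suppose that $n\ne3$, and take $i$ as in Proposition \ref{exception}. If $\pi_1(X_i)$ were solvable, then $\Lambda_i$ would be solvable of the same derived length, and hence not perfect. So $X_i$ is flat and $p_i\ge2$. In particular $\g=\RR^{p_i}$ is abelian.

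By \cite{HS}, $\RR^{p_i}$ is the sum of two non-zero complementary subspaces invariant under the holonomy group $\Phi$. Since $\Phi$ is perfect, it acts on each of them with determinant $1$. By (\ref{nomizu}), a volume form on one summand gives a non-zero class in $H^j(X_i;\RR)$ with $0<j<p_i$. This is impossible for a rational homology sphere. Therefore $n=3$. \hfill$\square$

\end{document}
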